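# A direct proof that the Kaufman–Oppenheim complexes are high-dimensional expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all parts of the main theorem of Kaufman and Oppenheim on bounded-degree local spectral expanders. Earlier proofs estimate the spectra of the one-dimensional links and then descend through the dimensions. We bound the links of all nonempty faces at once, by finding $q$ pairwise orthogonal translates of a vector. One further projection handles the complex itself. The proof uses one commutator identity and elementary linear algebra, and it improves the original bound $1/(\sqrt q-(n-1))$ to $1/(\sqrt q-1)$.

## 1. Introduction

### The theorem

Fix integers $s>n\ge2$ and a prime power $q$. Put $R=\mathbb F_q[t]/(t^s)$. Index rows and columns by $I=\{0,\dots,n\}$, read modulo $n+1$. Write $E_{ab}$ for the matrix units, and put $e_{ab}(r)=1+rE_{ab}$ for $a\ne b$ and $r\in R$. These matrices generate the group $G=\mathrm{EL}_{n+1}(R)$. Define
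$$H_j=\{e_{j,j+1}(c+dt):c,d\in\mathbb F_q\},\qquad K_i=\langle H_j:j\ne i\rangle,\qquad K_\tau=\bigcap_{i\in\tau}K_i\quad(\tau\subseteq I),$$
with $K_\emptyset=G$.

The complex $X=X^{(s)}$ has the cosets $gK_i$ as its vertices of *type* $i$. Its faces are the sets of pairwise intersecting cosets of distinct types. A *chamber* is a face of dimension $n$. The *link* of a face $\sigma$ consists of the faces $\eta$ disjoint from $\sigma$ with $\sigma\cup\eta\in X$. The complex is *strongly gallery connected* if any two chambers containing a face $\sigma$, possibly empty, are joined by a sequence of chambers containing $\sigma$ in which one vertex changes at each step.

If $\dim\sigma\le n-2$, weight each edge $\eta$ of the link by the number of chambers containing $\sigma\cup\eta$. Let $\mu_\sigma$ be the second largest eigenvalue of the random walk on this weighted graph.

**Theorem.**

1. $X$ is a pure $n$-dimensional, $(n+1)$-partite, strongly gallery connected clique complex. It has no free faces: every $(n-1)$-dimensional face lies in $q^2$ chambers.
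2. $X$ is finite, and its number of vertices tends to infinity with $s$.
3. Every vertex lies in exactly $Q=q^{n(n+1)(n+5)/6}$ chambers.
4. $\mu_\sigma\le1/\sqrt q$ for every nonempty face $\sigma$ of dimension at most $n-2$. In particular, this holds for every one-dimensional link.
5. $\mu_\emptyset\le1/(\sqrt q-1)$. Thus all $\mu_\sigma$ obey this bound, that is, $X$ is a one-sided $\frac1{\sqrt q-1}$-local spectral expander.
6. $\operatorname{Aut}(X)$ contains $G\rtimes D_{n+1}$. The group $G$ acts simply transitively on chambers, and the dihedral group $D_{n+1}$ rotates and reflects the types.

This contains the main theorem of Kaufman and Oppenheim [KO, Theorems 1.2 and 4.10]. They assume $q>(n-1)^2$, prove item 4 for one-dimensional links, and prove item 5 with the bound $1/(\sqrt q-(n-1))$, which is at least $1/(\sqrt q-1)$.

In particular, for any $\lambda>0$ and any prime power $q\ge(1+1/\lambda)^2$, the complexes $X^{(s)}$ form an infinite bounded-degree family of $\lambda$-local spectral expanders.

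### Previous proofs

Kaufman and Oppenheim obtain item 1 from the theory of coset geometries [BC]. They bound the one-dimensional links using a representation-theoretic result of Ershov and Jaikin-Zapirain on groups of nilpotency class two [EJ]. They then apply Oppenheim's trickling-down theorem [Op].

The simplest proofs I know of are the following two.

- Harsha and Saptharishi [HS] separate the one-dimensional links into two kinds. They describe the nontrivial kind as an explicit graph on pairs of polynomials, and analyse it through the point–line graph of an affine plane.
- O'Donnell and Pratt [OP], working more generally with Chevalley groups, identify the squares of these links as abelian Cayley graphs. They bound the resulting character sums by the Schwartz–Zippel lemma.

Both then apply trickling down. Both also define the complex by its chambers, which bypasses the assertion that the clique complex is pure.

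Stronger trickling-down theorems were proved by Abdolazimi and Oveis Gharan [AO] and by Leake and Oveis Gharan. Chen and Liu [CL] give short proofs of the latter theorem and of Oppenheim's. These results still need the one-dimensional link bounds as input. For $q$ above an absolute constant, they give bounds that do not deteriorate with $n$ and that are better than ours for links of large dimension. So I do not claim independence of the dimension as a new phenomenon.

### What is new

The new step is Lemma 2, which treats every nonempty face in every dimension by one argument. Take the longest elementary subgroup that acts nontrivially and cut it in two. The commutator identity then produces $q$ orthogonal vectors, and Cauchy–Schwarz gives $1/\sqrt q$.

This removes three parts of the earlier proofs:

- the classification and explicit description of the link graphs;
- the computation of their spectra, whether by characters, by class-two representation theory, or through an auxiliary graph;
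- the descent through the dimensions of the complex.

For the empty face we use a single step of trickling-down type (Lemma 3), whatever the value of $n$.

The supporting ideas have precedents. Measuring expansion by angles between fixed subspaces comes from [DJ, EJ]. The three-subspace inequality behind Lemma 3 is familiar from [EJ, Ka, DD]. The orthogonal translates are a form of the classical fact that the position and momentum bases of a finite Heisenberg group are mutually unbiased. Lemma 1, the dihedral symmetries, and the triangular coset representatives in Lemma 4 are from [KO]. Everything is proved below, and no result from the references is assumed.

## 2. The groups

If $x^2=y^2=yx=0$, then
$$(1+x)(1+y)=(1+y)(1+x)(1+xy),\tag{1}$$
since both sides equal $1+x+y+xy$.

For $a\ne b$, the *arc* from $a$ to $b$ is $\{a,a+1,\dots,b-1\}\subset I$. Its *length* $\ell$ is its cardinality, so $1\le\ell\le n$. The *monomials* with this arc and this length are the matrices
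$$t^mE_{ab},\qquad 0\le m\le\ell.$$
Since $s>n$, the monomials are linearly independent over $\mathbb F_q$. Each monomial $z$ has $z^2=0$, so
$$L(z)=\{1+cz:c\in\mathbb F_q\}$$
is a group isomorphic to $(\mathbb F_q,+)$.

For nonempty $\tau\subseteq I$, let $M_\tau$ be the set of monomials whose arcs miss $\tau$. We use two observations.

**Joining.** *If $x,y\in M_\tau$ and $xy\ne0$, then $yx=0$, and $xy$ is a monomial in $M_\tau$ longer than both.* Indeed, $x=t^mE_{ak}$ and $y=t^{m'}E_{kb}$ have consecutive arcs. These arcs miss $\tau$, so together they cannot go all the way round $I$.

**Cutting.** *If the arc of a monomial $z$ contains $i\ne j$, then $z=xy$ for monomials $x,y$ with $yx=0$, whose arcs partition that of $z$ and separate $i$ from $j$.* Indeed, cut the arc between $i$ and $j$, and split the exponent of $t$ into two parts, each at most the length of its piece.

**Lemma 1.** *For every $\tau\subseteq I$ we have $K_\tau=\langle H_j:j\notin\tau\rangle$. If $\tau\ne\emptyset$, then also*
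$$K_\tau=1+\operatorname{span}_{\mathbb F_q}M_\tau=\langle L(z):z\in M_\tau\rangle.$$

*Proof.* Let $\tau\neq\emptyset$. By Joining, the span of $M_\tau$ is a nilpotent algebra, so $U_\tau=1+\operatorname{span}M_\tau$ is a group. Multiplying an element of $U_\tau$ by $1-cz$, where $z\in M_\tau$, subtracts $c$ from its coefficient of $z$ and otherwise affects only longer monomials. Clearing coefficients in order of increasing length shows that the groups $L(z)$ generate $U_\tau$. By Cutting and (1), those of length one suffice. Hence $U_\tau=\langle H_j:j\notin\tau\rangle$.

In particular $U_{\{i\}}=K_i$. Linear independence of the monomials now gives $K_\tau=\bigcap_{i\in\tau}U_{\{i\}}=U_\tau$.

It remains to treat $\tau=\emptyset$. The group $\langle H_j:j\in I\rangle$ contains every $K_i$, hence $e_{ab}(c)$ and $e_{ab}(ct)$ for all $a\ne b$ and $c\in\mathbb F_q$. Choose $k\ne a,b$ and apply (1) to $x=ct^mE_{ak}$ and $y=tE_{kb}$. By induction on $m$, the group contains every $e_{ab}(ct^m)$, so it is $G$. ∎

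## 3. The two estimates

In this section $V$ is a finite-dimensional real inner product space, groups act by orthogonal maps, and $\varepsilon=1/\sqrt q$.

**Lemma 2.** *Let $\tau\ne\emptyset$, and let $i,j\notin\tau$ be distinct. Suppose $K_\tau$ acts on $V$ with no nonzero fixed vector. If $u$ is fixed by $K_\tau\cap K_i$ and $v$ is fixed by $K_\tau\cap K_j$, then*
$$\langle u,v\rangle\le\varepsilon\|u\|\|v\|.$$

*Proof.* If $V$ is an orthogonal sum of two invariant subspaces, the components of $u$ and $v$ satisfy the same hypotheses. The inequalities for the two summands then imply the one for $V$, by Cauchy–Schwarz. The orthogonal complement of an invariant subspace is invariant, so we may assume that the only invariant subspaces are $0$ and $V$. We may also assume $u,v\ne0$.

*Choose a longest monomial.* By Lemma 1, some $L(z)$ with $z\in M_\tau$ acts nontrivially on $V$. Take $z$ as long as possible. By Joining and (1), the group $L(z)$ commutes with each $L(x)$, $x\in M_\tau$, up to factors coming from longer monomials. Those factors act trivially, so the action of $L(z)$ commutes with that of $K_\tau$. Its fixed space is therefore invariant, and it is not $V$. Hence
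$$L(z)\text{ fixes no nonzero vector.}\tag{2}$$

*Cut it.* The arc of $z$ contains $i$, since otherwise $L(z)\subseteq K_\tau\cap K_i$ would fix $u$. Likewise it contains $j$. Write $z=xy$ by Cutting. After exchanging $(i,u)$ with $(j,v)$ if necessary, the arc of $x$ misses $i$ and the arc of $y$ misses $j$. So $L(x)$ fixes $u$ and $L(y)$ fixes $v$.

*Translate $v$.* For $c,d\in\mathbb F_q$ with $c\ne0$, identity (1) gives
$$\langle(1+cx)v,\,v\rangle=\langle(1+cx)(1+dy)v,\,(1+dy)v\rangle=\langle(1+cx)(1+cdz)v,\,v\rangle.$$
Average over $d$. The average of $(1+cdz)v$ is fixed by $L(z)$, so it is zero by (2). Thus $\langle(1+cx)v,v\rangle=0$ for all $c\neq0$.

It follows that the $q$ vectors $(1+cx)v$, $c\in\mathbb F_q$, are pairwise orthogonal. They all have the same inner product with $u$, because $L(x)$ fixes $u$. Therefore
$$q\langle u,v\rangle=\Big\langle u,\sum_{c\in\mathbb F_q}(1+cx)v\Big\rangle\le\sqrt q\,\|u\|\|v\|.\qquad∎$$

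**Lemma 3.** *Suppose $G$ acts on $V$ with no nonzero fixed vector. If $i\ne j$, $u$ is fixed by $K_i$, and $v$ is fixed by $K_j$, then*
$$\langle u,v\rangle\le\frac{\|u\|\|v\|}{\sqrt q-1}.$$

*Proof.* We may assume $u,v$ are unit vectors. By compactness, we may also assume that $\lambda=\langle u,v\rangle$ is largest among all such choices of $i,j,u,v$. Then $\lambda\ge0$, since $u$ can be replaced by $-u$. Also $\lambda<1$, since otherwise $u=v$ would be fixed by $\langle K_i,K_j\rangle=G$.

Choose a third type $k$, and let $P$ be the orthogonal projection onto the vectors fixed by $K_k$. Put $\alpha=\|Pu\|$ and $\beta=\|Pv\|$. Maximality gives $\alpha^2=\langle u,Pu\rangle\le\lambda\alpha$, so $\alpha\le\lambda$. Likewise $\beta\le\lambda$.

The group $K_k$ acts on $\ker P$ with no nonzero fixed vector. The vectors $u-Pu$ and $v-Pv$ lie there, and are fixed by $K_k\cap K_i$ and $K_k\cap K_j$ respectively. Lemma 2 gives
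$$\begin{aligned}
\lambda&=\langle Pu,Pv\rangle+\langle u-Pu,\,v-Pv\rangle\\
&\le\alpha\beta+\varepsilon\sqrt{(1-\alpha^2)(1-\beta^2)}\\
&\le\alpha\beta+\varepsilon(1-\alpha\beta)\;\le\;\lambda^2+\varepsilon(1-\lambda^2).
\end{aligned}$$
Subtract $\lambda^2$ and divide by $1-\lambda$. This gives $\lambda\le\varepsilon(1+\lambda)$, that is, $\lambda\le1/(\sqrt q-1)$. ∎

## 4. Symmetries and faces

The group $G$ acts on $X$ by left multiplication, preserving types.

Let $\rho$ be conjugation by the permutation matrix of $a\mapsto a+1$. Let $\iota$ be inverse transpose followed by conjugation by the permutation matrix of $a\mapsto-a$. Then
$$\rho(e_{ab}(r))=e_{a+1,b+1}(r),\qquad\iota(e_{ab}(r))=e_{-b,-a}(-r).$$
These formulas show that $\rho,\iota$ are automorphisms of $G$, with $\rho^{n+1}=\iota^2=1$ and $\iota\rho\iota=\rho^{-1}$. They also give $\rho(K_i)=K_{i+1}$ and $\iota(K_i)=K_{-1-i}$. Hence $G\rtimes D_{n+1}$ acts on $X$ by
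$$(h,\gamma)\cdot gK_i=h\,\gamma(g)\,\gamma(K_i).$$
On the types, $D_{n+1}$ acts as the full symmetry group of the $(n+1)$-cycle.

**Lemma 4.** *The cosets in any nonempty face of $X$ have a common element.*

*Proof.* We use induction on the size of the face, the case of one vertex being trivial. After applying a power of $\rho$, we may assume one vertex is $gK_n$. The others have a common element by induction. After a left translation they are therefore the subgroups $K_j$, $j\in\tau$, where $n\notin\tau$.

The group $K_n$ is upper unitriangular, so $gK_n$ contains at most one lower unitriangular matrix. It thus suffices to find a lower unitriangular matrix in $K_j\cap gK_n$ for each $j\in\tau$.

Split the indices into the blocks $\{0,\dots,j\}$ and $\{j+1,\dots,n\}$. The groups $H_k$ with $k\ne j,n$ are block diagonal, and $H_n$ is block lower triangular with identity diagonal blocks. So $K_j$ is block lower triangular, and taking the block diagonal part is a homomorphism $\pi:K_j\to K_j\cap K_n$. Choose any $h\in K_j\cap gK_n$. Then $h\,\pi(h)^{-1}$ lies in $K_j\cap gK_n$ and is lower unitriangular. ∎

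## 5. Proof of the theorem

By Lemma 4, every face lies in a chamber $C_g=\{gK_i:i\in I\}$. By Lemma 1, $K_I=\{1\}$, so $g\mapsto C_g$ is a bijection from $G$ onto the chambers. Every face is therefore a translate of some $\sigma_\tau=\{K_i:i\in\tau\}$, and
$$C_g\supseteq\sigma_\tau\iff g\in K_\tau.\tag{3}$$

**Item 1.** The complex is a partite clique complex by definition, and we have just seen that it is pure of dimension $n$. For $1\ne h\in H_j$, the chambers $C_g$ and $C_{gh}$ differ exactly in their vertex of type $j$. Since $K_\tau=\langle H_j:j\notin\tau\rangle$, (3) gives strong gallery connectivity. A face missing only the type $j$ lies in $|K_{I\setminus\{j\}}|=|H_j|=q^2$ chambers.

**Items 2 and 3.** By (3) and Lemma 1, a vertex of type $i$ lies in $|K_i|=q^{|M_{\{i\}}|}$ chambers. There are $n+1-\ell$ arcs of length $\ell$ missing $i$, so
$$|M_{\{i\}}|=\sum_{\ell=1}^n(n+1-\ell)(\ell+1)=\frac{n(n+1)(n+5)}6.$$
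The number of vertices is $(n+1)|G|/Q$, and $q^s\le|G|<\infty$.

**Items 4 and 5.** It suffices to consider $\sigma_\tau$, where $J=I\setminus\tau$ has at least two elements. Put $\lambda=1/\sqrt q$ if $\tau\ne\emptyset$, and $\lambda=1/(\sqrt q-1)$ otherwise.

Let $V$ be the space of real functions of mean zero on $K_\tau$, with inner product $\langle u,v\rangle=\mathbb E_g\,u(g)v(g)$. The group $K_\tau$ acts orthogonally on $V$ by $(hu)(g)=u(gh)$, and it has no nonzero fixed vector.

Let $W$ be the random walk operator of the link. By (3), a step of the stationary walk is distributed as $(gK_i,gK_j)$, where $g\in K_\tau$ is uniform and $(i,j)$ is an independent uniform pair of distinct elements of $J$.

Let $\phi$ be a real function on the vertices of the link, of mean zero for the stationary measure. For $i\in J$ write
$$\phi(gK_i)=m_i+u_i(g),\qquad m_i\in\mathbb R,\quad u_i\in V.$$
Then $u_i$ is fixed by $K_\tau\cap K_i$. Also $\sum_i m_i=0$, so $\sum_{i\ne j}m_im_j=-\sum_im_i^2\le0$. By Lemma 2 or Lemma 3,
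$$\langle\phi,W\phi\rangle=\mathbb E_{i\ne j}\big[m_im_j+\langle u_i,u_j\rangle\big]\le\lambda\,\mathbb E_{i\ne j}\|u_i\|\|u_j\|\le\lambda\,\mathbb E_i\|u_i\|^2\le\lambda\|\phi\|^2.$$
The outer terms are taken in the stationary measure, for which $W$ is self-adjoint. Hence $\mu_{\sigma_\tau}\le\lambda$.

**Item 6.** Since $hC_g=C_{hg}$, the group $G$ acts simply transitively on chambers. If $(h,\gamma)\in G\rtimes D_{n+1}$ acts trivially on $X$, then $\gamma$ fixes every type, so $\gamma=1$, and then $h=1$. Thus the action constructed in Section 4 embeds $G\rtimes D_{n+1}$ in $\operatorname{Aut}(X)$. ∎
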